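\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}

\begin{document}

\title[The Vlasov-Maxwell-Boltzmann diffusive expansion]
{A short proof of the Vlasov-Maxwell-Boltzmann diffusive expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jang's theorem that the diffusive expansion of the
periodic two-species Vlasov-Maxwell-Boltzmann system is valid to every order and
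for all time. Three orthogonal projections produce all the coefficients, so the
higher order fluid equations need not be written out. One stability inequality
then bounds the remainder of every order, the first included, and gives its
decay. We also correct the equation for the average of the electric field.
\end{abstract}
\maketitle

\section{Introduction and Formulation}

Let $F$ and $G$ be the sum and the difference of the densities of two oppositely
charged species, with $x\in\mathbb{T}^3=(\mathbb{R}/2\pi\mathbb{Z})^3$ and
$v\in\mathbb{R}^3$. In the diffusive scaling, with $0<\e\le1$, they obey the
Vlasov-Maxwell-Boltzmann system
\begin{equation}\label{vmb}
\begin{split}
&\e\p_tF+v\cdot\nabla_xF+(E^\e+v\times B^\e)\cdot\nabla_vG=\e^{-1}Q(F,F),\\
&\e\p_tG+v\cdot\nabla_xG+(E^\e+v\times B^\e)\cdot\nabla_vF=\e^{-1}Q(G,F),\\
&\e\p_tE^\e-\nabla\times B^\e=-\textstyle\int vG\,dv,\qquad
 \nabla\cdot E^\e=\int G\,dv,\\
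&\e\p_tB^\e+\nabla\times E^\e=0,\qquad\nabla\cdot B^\e=0 .
\end{split}
\end{equation}
The particles collide as hard spheres:
\[
Q(G_1,G_2)=\int_{\mathbb{R}^3\times S^2}|(v-v_*)\cdot\omega|
\{G_1(v')G_2(v_*')-G_1(v)G_2(v_*)\}\,dv_*d\omega,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. Jang \cite{J}
showed that solutions near $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ can be expanded in
powers of $\e$ to any order, uniformly for $t\ge0$. Our purpose is to give a
simpler proof.

We treat \eqref{vmb} as one equation for one unknown $U=[f,g,E,B]$, where
\[
[F,G,E^\e,B^\e]=[\mu+\e\sm f,\ \e\sm g,\ \e E,\ \e B].
\]
With $\langle\cdot,\cdot\rangle$ the scalar product of $L^2_v$, the moments of
$U$ are
\[
[\rho,u,\theta]=\langle f,[1,v,\tfrac13(|v|^2-3)]\sm\rangle,\qquad
[\sigma,J]=\langle g,[1,v]\sm\rangle .
\]
Put $\Gamma(f,g)=\mu^{-1/2}Q(\sm f,\sm g)$,
$Lf=-\Gamma(f,\sm)-\Gamma(\sm,f)$ and $\mathcal{L}g=-\Gamma(g,\sm)$. The
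evolution equations in \eqref{vmb} become
\begin{equation}\label{eq}
\p_tU+\e^{-1}AU+\e^{-2}\bL U=\e^{-1}\bG(U,U)+\Lambda(U,U).
\end{equation}
Here $\bG$ is bilinear and \emph{symmetric}, and, for $W=[f_W,g_W,E_W,B_W]$,
\begin{align*}
AU&=[v\cdot\nabla_xf,\ v\cdot\nabla_xg-E\cdot v\sm,\ J-\nabla\times B,\
 \nabla\times E],\\
\bL U&=[Lf,\mathcal{L}g,0,0],\qquad \bG(U,U)=[\Gamma(f,f),\Gamma(g,f),0,0],\\
\Lambda(U,W)&=\{\tfrac12E\cdot v-(E+v\times B)\cdot\nabla_v\}\,[g_W,f_W,0,0].
\end{align*}
The operator $A$ is skew-symmetric for the $L^2$ scalar product $(\cdot,\cdot)$.
All four operators take values in the space
\[
X=\Big\{U:\ \nabla\cdot E=\sigma,\ \ \nabla\cdot B=0,\ \ \int B\,dx=0,\ \
\int\rho\,dx=0\Big\},
\]
which is therefore preserved by \eqref{eq}. We work in $X$.

The orthogonal projection onto the kernel of $\bL$ is
\[
PU=[P_1f,P_2g,E,B]
=[\{\rho+u\cdot v+\tfrac12\theta(|v|^2-3)\}\sm,\ \sigma\sm,\ E,\ B].
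\]
We write $U^\perp=U-PU$. The collision invariants give $P\bG=0$.

To express the conservation of momentum and energy, define a linear map $\ell$
and a symmetric bilinear map $q$, both with values in $\mathbb{R}^4$, by
\[
\ell(U)=\int[u,\,3\theta]\,dx,\qquad q(U,U)=\int[E\times B,\ |E|^2+|B|^2]\,dx .
\]
Then $\ell A=0$, and for $U\in X$ integration by parts gives
\begin{equation}\label{poynting}
\ell(\Lambda(U,U))=\int[\sigma E+J\times B,\ 2E\cdot J]\,dx=2q(U,AU).
\end{equation}
Hence the following condition persists if it holds at $t=0$:
\begin{equation}\label{con}
\ell(U)+\e q(U,U)=0 .
\end{equation}

The diffusive expansion of order $n\ge1$, with remainder $U_n^\e$, is
\begin{equation}\label{exp}
U=U_1+\e U_2+\dots+\e^{n-2}U_{n-1}+\e^{n-1}U_n^\e .
\end{equation}
Let $U_r=0$ for $r\le0$. The coefficient of $\e^{r-3}$ in \eqref{eq} gives the
hierarchy
\begin{equation}\label{hier}
\bL U_r+AU_{r-1}=N_r\equiv\sum_{i+j=r}\bG(U_i,U_j)
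+\sum_{i+j=r-1}\Lambda(U_i,U_j)-\p_tU_{r-2}.
\end{equation}
We call $U_1,\dots,U_m$ \emph{diffusive coefficients} if \eqref{hier} holds for
$r\le m+2$ with some $U_{m+1},U_{m+2}$, all with values in $X$. The counterpart of
\eqref{con} is
\begin{equation}\label{conr}
\ell(U_r)+\sum_{i+j=r}q(U_i,U_j)=0 .
\end{equation}

We now fix the norms. The collision frequency
$\nu(v)=2\pi\int|v-v_*|\mu(v_*)dv_*$ is comparable to
$\langle v\rangle=(1+|v|^2)^{1/2}$, and its derivatives of positive order are
bounded. Velocity weights act on $f$ and $g$ only. Let $\|\cdot\|$ be the $L^2$
norm, $\|U\|_\nu=\|\nu^{1/2}U\|$ and $\|U\|_{1/\nu}=\|\nu^{-1/2}U\|$. With
$\p^\alpha=\p_x^\gamma\p_v^\beta$, put
$\|U\|_M^2=\sum_{|\alpha|\le M}\|\p^\alpha U\|^2$, and define $\|U\|_{M,\nu}$
and $\|U\|_{M,1/\nu}$ likewise. For derivatives in $x$ alone we use
$(U,W)_s=((1-\Delta_x)^sU,W)$ and $|U|_s^2=(U,U)_s$. The class $\cY_M$ consists of
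the $U\in C_tH^M$ with $\|U\|_{M,\nu}\in L^2_t$ on bounded time intervals.
Solutions are always of class $\cY_4$.

The letter $\cP$ denotes a polynomial with nonnegative coefficients and
$\cP(0)=0$. Like the constants $C,c>0$, it may change from line to line and depend
on the indices, but it never depends on $\e$, $t$ or the data.

\medskip
\textbf{Definition 1 (Instant Energy).} \textit{An instant energy is a quadratic
form $\cE_M$, which may depend on $\e$, such that
$c\|U\|_M^2\le\cE_M(U)\le C\|U\|_M^2$.}

\medskip
\textbf{Definition 2 (Dissipation Rate).} \textit{We set}
\[
\cD_M(U)=\e^{-2}\|U^\perp\|_{M,\nu}^2+\|[P_1f,P_2g]\|_M^2+\|[E,B]\|_{M-1}^2 .
\]

This dominates the dissipation rate of \cite{J}, which has no field term. Clearly
\begin{equation}\label{D}
\|[f,g]\|_{M,\nu}^2+\|U\|_{M-1,\nu}^2\le C\cD_M,\qquad
\|U\|_{M,\nu}\le C\|U\|_M+\e\cD_M^{1/2}.
\end{equation}

\section{Main Results}

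The data for the $r$-th coefficient are
$\mathbf{d}_r=[u_r^0,\theta_r^0,\sigma_r^0,e_r]$, where $\nabla\cdot u_r^0=0$,
$\int\sigma_r^0dx=0$ and $e_r\in\mathbb{R}^3$. The averages of $u_r^0$ and
$\theta_r^0$ are those that \eqref{conr} dictates at $t=0$ in terms of the earlier
coefficients. Let $P_0$ be the projection onto divergence-free fields.

\begin{thm}\label{coef}
There is $\delta_1>0$ with the following property. Let
$\|\mathbf{d}_1\|_{H^2}\le\delta_1$, let $s\ge2$, and let
$\mathbf{d}_j\in H^{s+4(m-j)}$ for $j\le m$. Then there are unique diffusive
coefficients $U_1,\dots,U_m$ with
$[P_0u_r,\theta_r,\sigma_r,\int E_rdx]=\mathbf{d}_r$ at $t=0$. They satisfy
\eqref{conr} for all $t$, and for all $l,\beta$ and $2a\le s$,
\begin{equation}\label{cdecay}
|\langle v\rangle^l\p_t^a\p_v^\beta U_m(t)|_{s-2a}
\le e^{-\lambda t}\,\cP\Big(\sum_{j\le m}\|\mathbf{d}_j\|_{H^{s+4(m-j)}}\Big).
\end{equation}
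The first coefficient has $U_1^\perp=0$, $B_1=0$, $\rho_1=-\theta_1$, and solves
the Vlasov-Navier-Stokes-Fourier system
\begin{equation}\label{vnsf}
\begin{split}
&(\p_t+u_1\cdot\nabla-\eta\Delta)u_1+\nabla p_1=\sigma_1E_1,\qquad
 \nabla\cdot u_1=0,\\
&(\p_t+u_1\cdot\nabla-\kappa\Delta)\theta_1=0,\qquad
 (\p_t+u_1\cdot\nabla-\chi\Delta+\chi)\sigma_1=0,\\
&\nabla\times E_1=0,\qquad\nabla\cdot E_1=\sigma_1,\qquad
 \Big(\frac{d}{dt}+\chi\Big)\int E_1dx=-\int\sigma_1u_1dx .
\end{split}
\end{equation}
The constants $\eta,\kappa,\chi>0$ are defined by \eqref{transport}, and
$\lambda=\frac14\min\{\eta,\kappa,\chi\}$.
\end{thm}

In the next two theorems, $\cE_M$ is the instant energy of Lemma \ref{linear}.
We begin with the first order remainder $U_1^\e=U$.

\begin{thm}\label{first}
Let $N\ge4$. There is $\delta>0$ such that, if $0<\e\le1$ and $U(0)\in X$
satisfies \eqref{con} and $\cE_N(U(0))\le\delta$, then \eqref{eq} has a unique
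global solution, and
\begin{equation}\label{en}
\frac{d}{dt}\cE_N(U)+\cD_N(U)\le0 .
\end{equation}
Moreover, $\cE_N(U(t))\le C_{N,k}\,\cE_{N+k}(U(0))(1+t)^{-k}$ for every $k\ge1$.
\end{thm}

For the remainder of order $n$ we measure the data by
\[
I_M=\sum_{j\le n}\|\mathbf{d}_j\|_{H^{M+10+4(n-j)}}.
\]

\begin{thm}\label{high}
Let $N\ge4$ and $n\ge1$. There are $\delta>0$ and $\cP$ with the following
property. Let $U_1,\dots,U_n$ be given by Theorem \ref{coef}, let $U(0)\in X$
satisfy \eqref{con}, and define $U_n^\e$ by \eqref{exp}. If $0<\e\le1$ and
\begin{equation}\label{hyp}
\e\,\cP(I_N)+(1+\cP(I_N))\,\cE_N(U_n^\e-U_n)(0)\le\delta,
\end{equation}
then \eqref{eq} has a unique global solution, and
\begin{equation}\label{hen}
\sup_{t\ge0}\cE_N(U_n^\e-U_n)(t)
\le(1+\cP(I_N))\,\cE_N(U_n^\e-U_n)(0)+\e^2\cP(I_N).
\end{equation}
For every $k\ge1$, with $M=N+k$ and with $C$ and $\cP$ now depending on $k$,
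\begin{equation}\label{hdecay}
\cE_N(U_n^\e-U_n)(t)\le\frac{C}{(1+t)^k}
\big\{(1+\cP(I_M))\,\cE_M(U_n^\e-U_n)(0)+\e^2\cP(I_M)\big\}.
\end{equation}
\end{thm}

These are Theorems 2.1--2.3 of \cite{J}, to whose arXiv version we refer, with
$N\ge4$ in place of $N\ge8$ and $1+\cP$ in place of $e^{\cP}$. The smallness
conditions do not depend on $k$, and $\cE_{N+k}(0)$ may be large. We have amended
the printed statements in four places.

\begin{enumerate}
\item The condition $\int B\,dx=0$ appears in the lemmas of \cite{J} but not in
its remainder theorems. It is necessary: a constant magnetic field with a slightly
cooler Maxwellian is a steady state satisfying \eqref{con}.
\item The vectors $e_j$ must count in the size of the data. Otherwise
\eqref{cdecay} fails when $e_2\ne0$ and all other data vanish.
\item In \cite{J} the average of $E_1$ is taken to be zero at all times. The last
equation of \eqref{vnsf} shows that this contradicts \eqref{hier} when, for
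example, $\sigma_1^0=c\cos x_1$ and $u_1^0=(0,c\cos x_1,0)$. The convective
current is also missing there from the equation for $\int E_m dx$. We therefore
define the coefficients by the hierarchy itself, on which the remainder estimates
of \cite{J} rely. The higher order fluid systems appear in operator form in
\eqref{three}.
\item The decay estimate is printed with the data norm of index $N$, while its
proof uses the bound of order $N+k$. Since \cite{J} measures $\mathbf{d}_j$ in
$H^{2N+10+4(n-j)}$, the printed form follows from \eqref{hdecay} for $k\le N$.
For smooth coefficients it follows for every $k$ if the constant may depend on
them, as it does in that proof.
\end{enumerate}

The argument of \cite{J} combines Guo's existence theory \cite{G1}, his diffusive
expansion for a neutral gas \cite{G2}, from which many estimates are imported,
and the interpolation method of Strain and Guo \cite{SG}. The closest later work
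we know is by Zhang \cite{Z}. Using hypocoercivity as in Briant \cite{B}, it
gives the first order uniform bound for this scaling and two others, in a norm
where velocity derivatives carry a factor $\e$. Scalings that retain the magnetic
field in the limit are treated in \cite{AS,JL,JLZ}, and a one-species model
without cutoff in \cite{LXZ}. We know of no other proof of Theorem \ref{high}.

The present proof is shorter for three reasons. First, the fields are counted as
part of the kernel of $\bL$. The incompressibility, Boussinesq and static Maxwell
relations of every order then reduce to inverting the one operator $PAP$.
Second, one identity for $TU=(APU)^\perp$, namely \eqref{T2}, gives the
parabolicity of the fluid equations and also the dissipation of
$u,\theta,\sigma$ and $E$ in the kinetic equation. It replaces the system of
macroscopic equations. Third, the remainder equation is never expanded. We
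compare $U$ with an arbitrary approximate solution $V$, and Theorem \ref{first}
is the case $V=0$. The resulting inequality is linear in the highest norm, so
Gronwall's lemma also gives the decay.

The individual devices are not new. Projection onto the kernel of a wave
operator is standard in singular limits \cite{S}. Expanding beyond the order
wanted goes back to Caflisch \cite{C} and is used in \cite{G2,J}. Our corrector
$(U,TU)$ is a compensating function in the sense of Kawashima \cite{K}, close to
the functional of \cite{DMS}; similar terms, and both terms of our second
corrector, occur in \cite{J}. The smoothing in Lemma \ref{K} is familiar from
\cite{LY}, the product estimates are of Moser type, and time weights for systems
with loss of regularity come from \cite{HK,DS}. From kinetic theory we quote only
the two classical facts that open Section 3.

Section 3 collects the properties of the operators, and Section 4 proves Theorem
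\ref{coef}. The stability inequality is derived in Section 5 and applied in
Section 6 to prove Theorems \ref{first} and \ref{high}. Section 7, which depends
only on Section 3, supplies the local existence theory left implicit in \cite{J}.

\section{The Linear and Bilinear Operators}

The operator $\bL$ is symmetric, commutes with orthogonal changes of $v$, and is
coercive \cite[Lemma 1]{G1}:
\begin{equation}\label{coer}
\langle Lf,f\rangle+\langle\mathcal{L}g,g\rangle
\ge c\,|\nu^{1/2}[f-P_1f,\ g-P_2g]|_{L^2_v}^2 .
\end{equation}
By Hilbert's formula \cite[Chapter 3]{Gl}, each of $L$ and $\mathcal{L}$ has the
form $\nu-K$, where $Kh(v)=\int k(v,z)h(v+z)\,dz$ and $k$ is a linear combination
of
\[
|z|\,e^{-|z|^2/8-|z+2v|^2/8}\qquad\text{and}\qquad
|z|^{-1}e^{-|z|^2/8-(|z|+2v\cdot z/|z|)^2/8}.
\]
(The two gain terms of $L$ are equal for hard spheres, and $\mathcal{L}$ contains
one of them.) We extend $\bL^{-1}$ by zero on the range of $P$.

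\begin{lem}\label{K}
For $l\in\mathbb{R}$ and $m\ge0$,
\begin{equation}\label{smooth}
|\langle v\rangle^lKh|_{H^m_v}+|\langle v\rangle^{l-1}Kh|_{H^{m+1}_v}
\le C|\langle v\rangle^lh|_{H^m_v}.
\end{equation}
The operator $\bL^{-1}$ is continuous on Schwartz functions of $v$.
\end{lem}

\begin{proof}
The formula for $k$ gives
$|\p_v^\beta k|+\langle v\rangle^{-1}|\nabla_z\p_v^\beta k|
\le C|z|^{-2}e^{-|z|^2/10}$. Differentiate under the integral, and integrate by
parts once in $z$ when $m+1$ derivatives fall on $h$. Since
$\langle v\rangle^l\le C\langle z\rangle^{|l|}\langle v+z\rangle^l$, Young's
inequality yields \eqref{smooth}. Thus $\nu^{-1}K$ gains either one weight or one
derivative. If $\phi$ is orthogonal to the kernel, \eqref{coer} gives a solution
$h\in L^2_v$ of $(\nu-K)h=\phi$. Iterating $h=\nu^{-1}(Kh+\phi)$ proves the last
claim.
\end{proof}

For the bilinear terms put
\[
\Theta_M(U,W)=\|U\|_3\|W\|_{M,\nu}+\|U\|_M\|W\|_{3,\nu}.
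\]

\begin{lem}\label{bil}
Let $M\ge3$, $|\alpha|\le M$, and let $\zeta(v)$ be a Schwartz function. Then
\begin{align*}
\|\bG(U,W)\|_{M,1/\nu}&\le C\Theta_M(U,W)+C\Theta_M(W,U),\\
\|\Lambda(U,W)\|_{M,1/\nu}&\le C\Theta_M(U,W)+C\Theta_M(U,\nabla_vW),\\
\|\langle\Lambda(U,W),\zeta\rangle\|_{H^M}&\le C_\zeta\Theta_M(U,W),\\
|(\p^\alpha\Lambda(U,W),\p^\alpha W)|&\le C\Theta_M(U,W)\|[f_W,g_W]\|_{M,\nu}.
\end{align*}
Also, $\Gamma$ is continuous on Schwartz functions of $v$.
\end{lem}

\begin{proof}
Let $|\alpha'|\le p$, $|\alpha''|\le p'$, $0\le i\le p$ and $0\le i'\le p'$. We
claim that
\begin{multline}\label{moser}
\big\|\,|\p^{\alpha'}U|_{L^2_v}|\nu^{1/2}\p^{\alpha''}W|_{L^2_v}\big\|_{L^2_x}\\
\le C\|U\|_{i+2}\|W\|_{p+p'-i,\nu}+C\|U\|_{p+p'-i'}\|W\|_{i'+2,\nu}.
\end{multline}
The weight can be absorbed into $W$, since the derivatives of $\nu^{\pm1/2}$ are
$O(\nu^{\pm1/2})$. The left side is then the $L^2$ norm of
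$\p^{\alpha'}U(x,v)\otimes\p^{\alpha''}W(x,v_*)$. Take the Fourier transform in
all variables, and apply $a^pb^{p'}\le a^ib^{p+p'-i}+a^{p+p'-i'}b^{i'}$ to the
brackets $a,b$ of the two frequencies. The claim follows from
$\ell^1*\ell^2\subset\ell^2$ in the frequency of $x$, because
$\sum_{\xi\in\mathbb{Z}^3}\langle\xi\rangle^{-4}<\infty$.

We have
\[
\Gamma(f,g)=\int|(v-v_*)\cdot\omega|\sqrt{\mu(v_*)}\,
\{f(v')g(v_*')-f(v)g(v_*)\}\,dv_*d\omega .
\]
The substitution $v_*=v+z$ shows that $\p^\alpha\Gamma(f,g)$ is the Leibniz sum of
terms $\Gamma'(\p^{\alpha'}f,\p^{\alpha''}g)$, where in $\Gamma'$ the remaining
derivatives fall on $\sm$. By the Cauchy-Schwarz inequality,
\[
|\Gamma'(f,g)|^2\le C\nu(v)\int|(v-v_*)\cdot\omega|
\{|f(v')g(v_*')|^2+|f(v)g(v_*)|^2\}\,dv_*d\omega .
\]
The collision map preserves $|(v-v_*)\cdot\omega|\,dv\,dv_*$, and
$|v-v_*|\le C\nu(v)+C\nu(v_*)$. Hence
\begin{equation}\label{gam}
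|\nu^{-1/2}\Gamma'(f,g)|_{L^2_v}\le
C|\nu^{1/2}f|_{L^2_v}|g|_{L^2_v}+C|f|_{L^2_v}|\nu^{1/2}g|_{L^2_v}.
\end{equation}
Powers of $\langle v\rangle$ can be inserted because
$\langle v\rangle\le\langle v'\rangle\langle v_*'\rangle$, which proves the last
assertion. The first three inequalities now follow from \eqref{moser} with
$p+p'=M$ and $i=i'=0$; in the third, move $\nabla_v$ onto $\zeta$ first.

For the fourth, the terms with $\nabla_v$ cancel in
\begin{equation}\label{cancel}
(\Lambda(U,Z),Z)=\int E\cdot v\,f_Zg_Z\,dvdx,
\end{equation}
which we use with $Z=\p^\alpha W$. The terms of
$\p^\alpha\Lambda(U,W)-\Lambda(U,\p^\alpha W)$ are bounded by
$C\nu|\p^{\alpha'}[E,B]|\,|\p^{\alpha''}[f_W,g_W]|$, with
$|\alpha'|,|\alpha''|\le M$ and $|\alpha'|+|\alpha''|\le M+1$. Apply \eqref{moser}
with $p+p'=M+1$ and $i=i'=1$.
\end{proof}

Finally we split $AP=A_0+T$, where $A_0=PAP$. Direct computation shows that $A_0$
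is the acoustic operator together with the vacuum Maxwell operator,
\begin{equation}\label{A0}
A_0:[\rho,u,\theta,\sigma,E,B]\mapsto[\nabla\cdot u,\ \nabla(\rho+\theta),\
\tfrac23\nabla\cdot u,\ 0,\ -\nabla\times B,\ \nabla\times E],
\end{equation}
and that
\[
TU=\sm\,\big[(v\otimes v-\tfrac13|v|^2I):\nabla u
+\tfrac12(|v|^2-5)v\cdot\nabla\theta,\ \ v\cdot(\nabla\sigma-E),\ 0,\ 0\big].
\]
Gauss's law gives $-(\nabla\sigma,E)_s=|\sigma|_s^2$. Evaluating the Gaussian
moments, we find for $U\in X$
\begin{equation}\label{T2}
|TU|_s^2=|\nabla u|_s^2+\tfrac13|\nabla\cdot u|_s^2+\tfrac52|\nabla\theta|_s^2
+|\nabla\sigma|_s^2+2|\sigma|_s^2+|E|_s^2 .
\end{equation}

\section{The Diffusive Coefficients}

Let $\Pi$ be the orthogonal projection of $X$ onto the kernel of $A_0$ in $PX$.
By \eqref{A0},
\[
\Pi X=\{w\in PX:\ \nabla\cdot u=0,\ \nabla(\rho+\theta)=0,\
\nabla\times E=0,\ B=0\}.
\]
This space is parametrized by $[P_0u,\theta,\sigma,\int E\,dx]$. We have
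$\Pi A_0=0$ and $\ell\Pi=\ell$. On the Fourier mode $\xi\in\mathbb{Z}^3$, the
nonzero eigenvalues of the skew-symmetric operator $A_0$ are $\pm i|\xi|$ and
$\pm i\sqrt{5/3}\,|\xi|$. Hence $\Pi$ and $A_0^{-1}(P-\Pi)$ are bounded Fourier
multipliers.

\begin{proof}[Proof of Theorem \ref{coef}]
\textbf{Step One:} \textit{Projecting the hierarchy.}
Apply $I-P$, $P-\Pi$ and $\Pi$ to \eqref{hier} with indices $r$, $r+1$ and $r+2$
respectively. This gives
\begin{equation}\label{three}
\begin{split}
U_r^\perp&=\bL^{-1}(N_r-AU_{r-1}),\\
(P-\Pi)U_r&=A_0^{-1}(P-\Pi)(N_{r+1}-AU_r^\perp),\\
\Pi N_{r+2}&=\Pi A\bL^{-1}(N_{r+1}-AU_r).
\end{split}
\end{equation}
Conversely, suppose that \eqref{three} holds for $r\le m$. Define $U_{m+1}$ by the
first two formulas and $U_{m+2}$ by the first, with their other components zero.
Then \eqref{hier} holds for $r\le m+2$. So it suffices to solve \eqref{three}, by
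induction on $r=m$.

Since $P\bG=0$, the first two formulas express $\widetilde U_m=(I-\Pi)U_m$ in terms
of $U_1,\dots,U_{m-1}$, and $\widetilde U_1=0$. The data then determine
$w_m=\Pi U_m$ at $t=0$. Put
\[
\sH=-\Pi A\bL^{-1}A\Pi,\qquad \sQ=\Pi\Lambda-\Pi A\bL^{-1}\bG .
\]
The third formula reads
\begin{equation}\label{slow}
\begin{split}
\p_tw_1+\sH w_1&=\sQ(w_1,w_1),\\
\p_tw_m+\sH w_m&=\sQ(w_1,w_m)+\sQ(w_m,w_1)+F_m\qquad(m\ge2),
\end{split}
\end{equation}
with the known source
\begin{align*}
F_m={}&\Pi A\bL^{-1}\Big\{A\widetilde U_m+\p_tU_{m-1}
 -\sum_{i+j=m}\Lambda(U_i,U_j)\Big\}\\
&+\sQ(U_1,\widetilde U_m)+\sQ(\widetilde U_m,U_1)
 +\sum_{i+j=m+1,\ i,j\ge2}\sQ(U_i,U_j).
\end{align*}

For $w\in\Pi X$ we have $(\sH w,w)=(\bL^{-1}Tw,Tw)$. By orthogonal invariance and
\eqref{coer}, this form is a positive multiple of the $L^2$ form on each of the
three summands of $Tw$, and has no cross terms. Thus
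\begin{equation}\label{transport}
(\sH w,w)=\eta\|\nabla u\|^2+\tfrac52\kappa\|\nabla\theta\|^2
+\chi\|\nabla\sigma-E\|^2
\end{equation}
with $\eta,\kappa,\chi>0$. On $\Pi X$ we have $\nabla\rho=-\nabla\theta$,
$\|\nabla E\|=\|\sigma\|$ and
$\|w\|^2=\|[\rho,u,\sigma,E]\|^2+\frac32\|\theta\|^2$. So $\sH$ acts as
$-\eta\Delta$ on $u$, as $-\kappa\Delta$ on $[\rho,\theta]$, and as
$\chi(1-\Delta)$ on $[\sigma,E]$. Also, $\sQ$ is a multiplier of order one applied
to products. Consequently, for $s\ge2$,
\begin{equation}\label{par}
\begin{split}
(\sH w,w)_s&\ge2\lambda|w|_{s+1}^2-C|\ell(w)|^2,\\
|\sQ(w,w')|_{s-1}&\le C|w|_2|w'|_s+C|w|_s|w'|_2 .
\end{split}
\end{equation}
In particular \eqref{slow} is a semilinear heat system, linear when $m\ge2$. It
has a unique local solution in $C_tH^s\cap L^2_tH^{s+1}$, which the bounds of Step
Two make global.

We next check \eqref{conr}. The third formula in \eqref{three} gives
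$\ell(N_{m+2})=0$. For $j\le m$, the field components of \eqref{hier} say that
$AU_j$ and $-\p_tU_{j-1}$ have the same fields. Polarizing \eqref{poynting}, we get
\[
\frac{d}{dt}\ell(U_m)=\sum_{i+j=m+1}\ell(\Lambda(U_i,U_j))
=2\sum_{i+j=m+1}q(U_i,AU_j)=-\frac{d}{dt}\sum_{i+j=m}q(U_i,U_j).
\]

\textbf{Step Two:} \textit{Decay.}
Let $\cZ_p$ be the class of functions that satisfy \eqref{cdecay} with $p$ in place
of $s$ on the left, for all $l,\beta$ and $2a\le p$. By Section 3, $\bL^{-1}$
preserves $\cZ_p$, and so do $\bG$ and $\Lambda$ if $p\ge2$. Here we use
$H^{p-2a}\cdot H^{p-2b}\subset H^{p-2a-2b}$ for $2a+2b\le p$. The operator $A$
lowers $p$ by one, and $\p_t$ lowers it by two. By induction $U_j\in\cZ_{s+4}$ for
$j<m$. Hence $\widetilde U_m\in\cZ_{s+2}$ and $F_m\in\cZ_s$, and
$|\ell(w_m)|\le e^{-\lambda t}\cP$ by \eqref{conr}. With $F_1=0$, \eqref{slow} and
\eqref{par} give
\begin{multline*}
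\frac{d}{dt}|w_m|_s^2+3\lambda|w_m|_{s+1}^2\\
\le C\big\{|w_1|_2^2|w_m|_s^2+|w_1|_s^2|w_m|_2^2+|F_m|_{s-1}^2+|\ell(w_m)|^2\big\}.
\end{multline*}
Take first $m=1$ and $s=2$. Since $\ell(w_1)=0$, for small $\delta_1$ we obtain
\begin{equation}\label{w1}
\sup_t e^{2\lambda t}|w_1|_2^2+\int_0^\infty|w_1|_3^2\,dt
\le C\|\mathbf{d}_1\|_{H^2}^2 .
\end{equation}
In all other cases apply Gronwall's lemma, first with index $2$ and then with
index $s$. The factor $\exp(C\int|w_1|_2^2dt)$ is bounded by a constant, and the
other terms on the right are at most $e^{-2\lambda t}\cP$. Hence
$|w_m|_s\le e^{-\lambda t}\cP$. Differentiating \eqref{slow} in $t$ then gives
$w_m\in\cZ_s$, which proves \eqref{cdecay}.

\textbf{Step Three:} \textit{The leading system.}
Let $w,w'\in\Pi X$. As in \cite{BGL}, expand $Q(\mathcal{M},\mathcal{M})=0$ to
second order in $\tau$, where $\mathcal{M}=\mu\exp(\tau f/\sm)$. This gives
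$\Gamma(\sm,f)=\mathcal{L}f$ and $\Gamma(f,f)=\frac12L(f^2/\sm)$, that is,
$\bL^{-1}\bG(w,w)=[\frac12f^2/\sm,\sigma f,0,0]^\perp$. Therefore
\begin{align*}
(\sQ(w,w),w')&=(\Lambda(w,w),w')+(\bL^{-1}\bG(w,w),Tw')\\
&=\int\big\{\sigma E\cdot u'+u\otimes u:\nabla u'
 +\tfrac52\theta u\cdot\nabla\theta'+\sigma u\cdot(\nabla\sigma'-E')\big\}dx .
\end{align*}
Together with \eqref{transport}, this identifies the first equation of
\eqref{slow} with \eqref{vnsf}. The equation for $\int E_1dx$ comes from
$w'=[0,0,E',0]$ with $E'$ constant.
\end{proof}

\section{Uniform Energy Estimate}

We first construct a scalar product for which the linear part of \eqref{eq} is
dissipative.

\begin{lem}\label{linear}
For $M\ge3$ there is an instant energy $\cE_M(U)=\ip{U}{U}$ on $X$ such that:
\begin{enumerate}
\item[(i)] $2\ip{\e^{-1}AU+\e^{-2}\bL U}{U}\ge3\cD_M(U)-C|\ell(U)|^2$;
\item[(ii)] if $PY=0$, then
$|\ip{Y}{U}|\le C\e\|Y\|_{M,1/\nu}\cD_M(U)^{1/2}$;
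\item[(iii)] if the fields of $Y$ vanish, then
\[
|\ip{Y}{U}|\le C\sum_{|\alpha|\le M}|(\p^\alpha Y,\p^\alpha U)|
+C\sum_\zeta\|\langle Y,\zeta\rangle\|_{H^M}\cD_M(U)^{1/2},
\]
where $\zeta$ runs over a fixed finite set of Schwartz functions.
\end{enumerate}
\end{lem}

\begin{proof}
A dot denotes the derivative along $\e\dot U=-AU-\e^{-1}\bL U$. Put
\begin{gather*}
d_i^2=\e^{-2}\sum_{|\alpha|\le M,\,|\beta|=i}\|\p^\alpha U^\perp\|_\nu^2,\qquad
b_1=|TU|_{M-1},\\
b_2^2=|\nabla\rho|_{M-1}^2+|\nabla\times B|_{M-2}^2 .
\end{gather*}
By \eqref{T2}, the definition of $X$ and Poincar\'e's inequality,
\begin{equation}\label{poinc}
\cD_M\le C(d_0^2+b_1^2+b_2^2+d_1^2+\dots+d_M^2+|\ell(U)|^2).
\end{equation}
We recover $d_0,b_1,b_2,d_1,\dots,d_M$ in this order. Since $A$ is skew-symmetric,
\eqref{coer} gives
\begin{equation}\label{c0}
(|U|_M^2)^{\textstyle\cdot}\le-c\,d_0^2 .
\end{equation}

Let $G_1=(U,TU)_{M-1}=(U^\perp,TU)_{M-1}$. As $T\bL=0$,
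\[
\e\dot G_1=-b_1^2-(AU^\perp+\e^{-1}\bL U^\perp,TU)_{M-1}-(U^\perp,TAU)_{M-1}.
\]
The second term is $O(d_0b_1)$. The third is at most
$|U^\perp|_M|TAU|_{M-2}$, and $|TAU|_{M-2}\le C(d_0+b_1+b_2)$ by \eqref{A0} and
\eqref{T2}, because $TAU=T(A_0U+PAU^\perp)$. Thus
\[
\e\dot G_1\le-b_1^2+Cd_0(d_0+b_1+b_2).
\]
Let $G_2=(u,\nabla\rho)_{M-1}-(E,\nabla\times B)_{M-2}$. By \eqref{A0},
\begin{align*}
\e\dot G_2={}&-b_2^2+|\nabla\cdot u|_{M-1}^2+|\nabla\times E|_{M-2}^2
 +(J,\nabla\times B)_{M-2}\\
&-(\nabla\theta+\nabla\cdot\langle f-P_1f,\,v\otimes v\sm\rangle,\nabla\rho)_{M-1}\\
\le{}&-\tfrac12b_2^2+C(d_0^2+b_1^2).
\end{align*}
For a small constant $c'>0$, the form $G_0=G_1+c'G_2$ therefore satisfies
\begin{equation}\label{c1}
\e\dot G_0\le-c(b_1^2+b_2^2)+Cd_0^2,\qquad|G_0|\le C|U|_M^2 .
\end{equation}

For the velocity derivatives we use
\[
\e\dot U^\perp+v\cdot\nabla_xU^\perp+\e^{-1}\bL U^\perp
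=P(v\cdot\nabla_xU^\perp)-TU .
\]
Apply $\p^\alpha$ with $|\beta|=i\ge1$, so that $|\gamma|\le M-1$. The right side
and the commutator with $v\cdot\nabla_x$ have norm at most $C(b_1+d_0+d_{i-1})$.
By \eqref{smooth} with $l=\frac12$,
\[
\e^{-1}\|\p^\alpha\bL U^\perp-\nu\p^\alpha U^\perp\|_{1/\nu}
\le C(d_0+\dots+d_{i-1}).
\]
Take the scalar product with $\e^{-1}\p^\alpha U^\perp$. For
$h_i=\sum_{|\alpha|\le M,\,|\beta|=i}\|\p^\alpha U^\perp\|^2$ we get
\begin{equation}\label{c2}
\dot h_i\le-d_i^2+C(b_1^2+d_0^2+\dots+d_{i-1}^2).
\end{equation}

The inequalities \eqref{c0}, \eqref{c1} and \eqref{c2} form a triangular system.
Choose constants $1\gg k_0\gg k_1\gg\dots\gg k_M>0$, then a large $C_*$, and set
\[
\cE_M=C_*\Big\{|U|_M^2+k_0\e G_0+\sum_{i=1}^Mk_ih_i\Big\}.
\]
This is an instant energy, and (i) follows from \eqref{poinc}.

If $PY=0$, then $\ip{Y}{U}$ consists of terms $(\p^\alpha Y,\p^\alpha U^\perp)$ and
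$\e(Y,TU)_{M-1}$, which gives (ii). For (iii), note that when $\beta\ne0$,
\[
(\p^\alpha Y^\perp,\p^\alpha U^\perp)=(\p^\alpha Y,\p^\alpha U)
-(\p^\alpha PY,\p^\alpha U^\perp)-(\p^\alpha Y,\p^\alpha PU).
\]
After integration by parts in $v$, the last two terms involve only finitely many
moments of $Y$. So does the polarization of $G_0$. In each case the factor
containing $U$ is at most $C\cD_M^{1/2}$.
\end{proof}

Now let $V(t)\in X$ be any function with $V,\p_tV\in L^\infty_tH^M$ for which
\[
[V]_M=\|V\|_{M,\nu}+\|\nabla_vV\|_{M,\nu}
\]
is bounded. Its errors in \eqref{eq} and \eqref{con} are
\begin{gather*}
S=\p_tV+\e^{-1}AV+\e^{-2}\bL V-\e^{-1}\bG(V,V)-\Lambda(V,V),\\
z=\ell(V)+\e q(V,V),
\end{gather*}
and we assume $S\in L^\infty_tH^M$.

\begin{lem}\label{stab}
There are constants $c_3\ge c_4\ge\dots>0$ with the following property. Let
$M\ge3$, let $U\in\cY_M$ be a solution of \eqref{eq} in $X$ satisfying
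\eqref{con}, and let $R=U-V$. Wherever
\begin{equation}\label{small}
\e(\|R\|_3+[V]_3)\le c_M,
\end{equation}
the quantities $\cE_M=\cE_M(R)$ and $\cD_M=\cD_M(R)$ satisfy
\begin{multline*}
\frac{d}{dt}\cE_M+2\cD_M\le C\big\{(\|R\|_{3,\nu}^2+[V]_3^2)\cE_M
+\mathbf{1}_{M>3}[V]_M^2\|R\|_{3,\nu}^2\\+\|S\|_M\cE_M^{1/2}+|z|^2\big\}.
\end{multline*}
\end{lem}

\begin{proof}
The difference solves
\[
\p_tR+\e^{-1}AR+\e^{-2}\bL R=\e^{-1}\bG(R+2V,R)+\Lambda(R+V,R)+\Lambda(R,V)-S .
\]
Take the product $\ip{\cdot}{R}$; the opening paragraph of Section 7 justifies
this in the class $\cY_M$. On the left use (i), together with
\[
|\ell(R)|=|z+\e q(R+2V,R)|\le|z|+C(\|R\|+\|V\|)\|R\| .
\]
On the right use (ii) for $\bG$ and (iii) for $\Lambda$. By Lemma \ref{bil} and
\eqref{D}, the three bilinear terms contribute at most
\[
C\cD_M^{1/2}\big\{(\|R\|_3+[V]_3)\|R\|_{M,\nu}+\|R\|_M\|R\|_{3,\nu}
+\mathbf{1}_{M>3}[V]_M\|R\|_{3,\nu}\big\}.
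\]
The indicator is allowed because for $M=3$ that product is contained in the first
one. Insert $\|R\|_{M,\nu}\le C\|R\|_M+\e\cD_M^{1/2}$ in the first product. The
resulting term $C\e(\|R\|_3+[V]_3)\cD_M$ is absorbed by \eqref{small}, and Young's
inequality handles the others.
\end{proof}

\section{The Remainder of Any Order}

\begin{proof}[Proof of Theorems \ref{first} and \ref{high}]
We prove Theorem \ref{high}. When $n=1$ and $\mathbf{d}_1=0$, we have $I_M=0$ and
\eqref{hyp} does not restrict $\e$. This case is Theorem \ref{first}, apart from
\eqref{en}, which will appear along the way.

Write $\cP_M$ for $\cP(I_M)$ and $\iota_M=\min\{1,I_M\}$. If $I_M>0$, then
$\cP_M^2/\iota_M$ is bounded by another $\cP_M$. If $I_M=0$, the terms to which we
apply this remark vanish.

\textbf{Step One:} \textit{The approximate solution.}
Construct $U_{n+1}$ and $U_{n+2}$ by Theorem \ref{coef}, with $\sigma_r^0=0$,
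$e_r=0$, and with $u_r^0,\theta_r^0$ the constants required by \eqref{conr}. Let
$V=\sum_{r\le n+2}\e^{r-1}U_r$ and $R=U-V$, so that
\begin{equation}\label{R}
\e^{1-n}R=(U_n^\e-U_n)-\e U_{n+1}-\e^2U_{n+2}.
\end{equation}
By \eqref{hier} and \eqref{conr}, all powers of $\e$ below $\e^n$ cancel in $S$ and
$z$. Hence \eqref{cdecay} with $s=M+2$ gives
\[
[V]_M+\e^{-n}(\|S\|_M+|z|)\le\cP_Me^{-\lambda t}.
\]
In particular
$\|S\|_M\cE_M^{1/2}\le e^{-\lambda t}(\iota_M\cE_M+\e^{2n}\cP_M)$. By \eqref{D},
$\|R\|_{3,\nu}^2$ is bounded both by $C\cD_4$ and by $C(\cE_3+\cD_3)$. So under
\eqref{small}, Lemma \ref{stab} becomes
\begin{equation}\label{master}
\frac{d}{dt}\cE_M+2\cD_M\le C(\cD_4+a_M)\cE_M+s_M,
\end{equation}
where
\[
a_M=[V]_3^2+\iota_Me^{-\lambda t},\qquad
s_M=\cP_Me^{-\lambda t}\{\e^{2n}+\mathbf{1}_{M>3}(\cE_3+\cD_3)\}.
\]
Since $[V]_3\le C|w_1|_3+\e\cP_3e^{-\lambda t}$, \eqref{w1} and \eqref{hyp} show that
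$\int_0^\infty a_Mdt\le\min\{C,\cP_M\}$. Therefore $\exp(C\int a_Mdt)$ is bounded
both by a constant and by $1+\cP_M$.

\textbf{Step Two:} \textit{The uniform bound.}
Let $\delta_2\le1$ be a small constant, and consider the maximal interval on which
the solution exists and
\begin{equation}\label{boot}
\cE_N(t)+\int_0^t\cD_N\,d\tau\le\delta_2 .
\end{equation}
For small $\delta_2$ and $\delta$, on this interval \eqref{small} holds for all
$M\le N$, and $\e\|U\|_4$ stays below the constant $\delta_0$ of Lemma
\ref{local}. Gronwall's lemma in \eqref{master} with $M=3$ gives
$\cE_3(t)+\int_0^t\cD_3\le C\cE_3(0)+\e^{2n}\cP_3$. Thus, for all $M$ and $k$,
\begin{equation}\label{source}
\int_0^t(1+\tau)^ks_M\,d\tau\le\cP_M\{\cE_3(0)+\e^{2n}\}.
\end{equation}
For $M=N$ we have $C\cD_4\cE_N\le\cD_N$ by \eqref{boot}, so
\[
\frac{d}{dt}\cE_N+\cD_N\le Ca_N\cE_N+s_N .
\]
When $I_N=0$ this is \eqref{en}. In general it yields
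\begin{equation}\label{Rbound}
\cE_N(t)+\int_0^t\cD_N\,d\tau\le(1+\cP_N)\cE_N(0)+\e^{2n}\cP_N .
\end{equation}
By \eqref{R}, the right side is at most $\delta_2/2$ for a suitable choice of $\cP$
and $\delta$ in \eqref{hyp}. By continuity and Lemma \ref{local}, the solution is
global and \eqref{boot}--\eqref{Rbound} hold for all $t$.

\textbf{Step Three:} \textit{Decay.}
Let $M\ge k+3$, with $I_M$ and $\cE_M(0)$ finite. By Lemma \ref{local},
$U\in\cY_M$. Suppose that \eqref{small} holds for $t\ge t_0$, and put
\[
\Phi=\sum_{j=0}^k\vartheta^j(1+t)^j\cE_{M-j}.
\]
Since $\cE_{M-j}\le C\cD_{M-j+1}$, for small $\vartheta>0$ the derivative of the
weight in each term is absorbed by the dissipation of the preceding term. So
\eqref{master} gives $\Phi'\le C(\cD_4+a_M)\Phi+(1+t)^ks_M$. As
$\int_0^\infty(\cD_4+a_M)\,dt\le C$, we conclude from \eqref{source} that for
$t\ge t_0$,
\begin{equation}\label{weights}
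(1+t)^k\cE_{M-k}(t)\le C(1+t_0)^k\cE_M(t_0)+\cP_M\{\cE_3(0)+\e^{2n}\}.
\end{equation}

It remains to choose $t_0$ without further smallness. The case $M=4$, $k=1$,
$t_0=0$ is available from Step Two and gives $\|R\|_3^2\le C/(1+t)$. Together with
\eqref{hyp}, this implies
\[
\e(\|R\|_3+[V]_3)\le C\e^{1/2}(1+t)^{-1/2}.
\]
Now let $M=N+k$. Then \eqref{small} holds as soon as $1+t\ge C_M\e$. If
$C_M\e\le1$, take $t_0=0$. Otherwise take $t_0=C_M$. In that case $\e$ is bounded
below, so a bounded number of applications of Lemma \ref{local} gives
$\|U(t)\|_M\le C\|U(0)\|_M$ on $[0,t_0]$, whence
$\cE_M(t)\le C\cE_M(0)+\e^{2n}\cP_M$ there. In both cases \eqref{weights} gives, for
all $t\ge0$,
\begin{equation}\label{Rdecay}
(1+t)^k\cE_N(t)\le C(1+\cP_M)\cE_M(0)+\e^{2n}\cP_M .
\end{equation}

Finally, $\cE_M^{1/2}$ is a norm, so by \eqref{R} and \eqref{cdecay}
\[
\big|\cE_M(U_n^\e-U_n)^{1/2}-\e^{1-n}\cE_M(R)^{1/2}\big|\le\e\cP_Me^{-\lambda t}
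\]
for every $M$. Use this at times $0$ and $t$, with the inequality
$(x+y)^2\le(1+\iota_M)x^2+2y^2/\iota_M$. Then \eqref{Rbound} and \eqref{Rdecay}
become \eqref{hen} and \eqref{hdecay}.
\end{proof}

\section{Local Solutions}

We first comment on regularity. Let $U$ be a solution with
$\|U\|_M\in L^\infty_t$ and $\|U\|_{M,\nu}\in L^2_t$. For $|\alpha|\le M$, the
functions $\p^\alpha(f\pm g)$ solve transport equations whose vector fields are
divergence-free, locally Lipschitz and of linear growth in $v$. By Section 3 the
sources lie in $L^2_t(\nu^{1/2}L^2)$. The fields $\p^\alpha[E,B]$ solve Maxwell's
equations with an $L^2$ current. A cutoff in $v$ and Friedrichs' mollifier lemma
show that $U\in\cY_M$ and that the usual energy identities hold. The same applies
to $R$ in Lemma \ref{stab}. These are the only terms in our computations that
formally contain $M+1$ derivatives.

\begin{lem}\label{local}
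There is $\delta_0>0$ such that, if $\e\|U(0)\|_4\le\delta_0$, then \eqref{eq} has a
unique solution on $[0,\e^2]$. If also $U(0)\in H^M$ with $M\ge4$, then
$U\in\cY_M$ and $\|U(t)\|_M\le C_M\|U(0)\|_M$ on this interval.
\end{lem}

\begin{proof}
Use $\e U$ as the unknown and $\tau=t/\e^2\in[0,1]$ as the time. Let $W^0=0$, and
let $Z=W^{j+1}$ solve
\[
\p_\tau Z+\e AZ+\bL Z-\e\Lambda(W,Z)=Y,\qquad Z(0)=\e U(0),
\]
with $W=W^j$ and $Y=\bG(W,W)$. In the variables $f\pm g$, this linear system
consists of two damped transport equations and Maxwell's equations, coupled by
bounded operators. For smooth, rapidly decreasing data it is solved by
characteristics and Duhamel's formula, and in general by approximation, using the
bounds below.

If $\sup_\tau\|W\|_4$ is small and $M=3,4$, then \eqref{smooth} and Lemma \ref{bil}
give
\[
\frac{d}{d\tau}\|Z\|_M^2+\|Z\|_{M,\nu}^2\le C\|Z\|_M^2+C\|Y\|_{M,1/\nu}^2 .
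\]
With $M=4$ we get $\|W^{j+1}\|_{\cY_4}\le C\delta_0+C\|W^j\|_{\cY_4}^2$, so
$\|W^j\|_{\cY_4}\le C\delta_0$ for all $j$. The difference $W^{j+1}-W^j$ solves the
same system with zero data and
\[
Y=\bG(W^j+W^{j-1},W^j-W^{j-1})+\e\Lambda(W^j-W^{j-1},W^j).
\]
With $M=3$ we get
$\|W^{j+1}-W^j\|_{\cY_3}\le C\delta_0\|W^j-W^{j-1}\|_{\cY_3}$. Hence the iterates
converge to a solution, and the same estimate on short intervals gives
uniqueness. Since the convergence is geometric, the function
$a=1+\sup_j\|W^j\|_{3,\nu}^2$ satisfies $\int_0^1a\,d\tau\le C$.

We now treat higher derivatives without decreasing $\delta_0$ with $M$. Write
$\alpha'\prec\alpha$ if $|\alpha'|<|\alpha|$, or if the orders are equal and
$\alpha'$ has fewer $x$ derivatives. We claim that for $m=|\alpha|\le M$,
\begin{multline}\label{tri}
\frac{d}{d\tau}\|\p^\alpha Z\|^2+\|\p^\alpha Z\|_\nu^2\\
\le\tfrac14\|\p^\alpha W\|_\nu^2
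+C\sum_{\alpha'\prec\alpha}\|\p^{\alpha'}[W,Z]\|_\nu^2+Ca\|[W,Z]\|_M^2 .
\end{multline}
The linear terms contribute $2\|\p^\alpha Z\|_\nu^2+O(\|Z\|_m^2)$ on the left. For
$m\le3$ the claim then follows from Lemma \ref{bil}. For $m\ge4$ we sort the
bilinear terms into three groups.
\begin{itemize}
\item By \eqref{cancel} and \eqref{gam}, with $C_0$ independent of $\alpha$,
\begin{gather*}
|(\Lambda(W,\p^\alpha Z),\p^\alpha Z)|\le C_0\delta_0\|\p^\alpha Z\|_\nu^2,\\
\|\bG(\p^\alpha W,W)\|_{1/\nu}\le C_0\delta_0\|\p^\alpha W\|_\nu+Ca^{1/2}\|W\|_m .
\end{gather*}
\item The other terms with $m$ derivatives on $Z$ have bounded coefficients,
except for $(v\times\p_{x_i}B_W)\cdot\nabla_v\p_x^{\gamma-e_i}\p_v^\beta[g_Z,f_Z]$.
The derivatives in this term precede $\alpha$.
\item All remaining terms have $\|\cdot\|_{1/\nu}$ norm at most
$C\|[W,Z]\|_{m-1,\nu}+Ca^{1/2}\|W\|_m$. For $\bG$, use \eqref{moser} with
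$p+p'=m$ and $i=i'=1$. For $\Lambda$, use it with $p+p'=m+1$, $i=2$ and $i'=1$.
\end{itemize}
Young's inequality now gives \eqref{tri}, with $\delta_0$ restricted only by $C_0$.

Sum \eqref{tri} with positive weights that decrease rapidly along $\prec$. Let
$y_j$ and $D_j$ be the weighted sums of $\|\p^\alpha W^j\|^2$ and
$\|\p^\alpha W^j\|_\nu^2$. Then
\[
y_{j+1}'+\tfrac34D_{j+1}\le\tfrac12D_j+Ca(y_j+y_{j+1}).
\]
So $\bar y(\tau)=\max_{i\le j}\{y_i(\tau)+\frac34\int_0^\tau D_i\}$ satisfies
$\bar y\le C\e^2\|U(0)\|_M^2+\frac23\bar y+C\int_0^\tau a\bar y$. Gronwall's lemma
bounds $\bar y$ by $C_M\e^2\|U(0)\|_M^2$, uniformly in $j$, and this bound passes
to the limit.
\end{proof}

\end{document}
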